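# A short proof of the Hemmi–Kawamoto theorem on finite $H$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmi and Kawamoto described how the reduced powers act on the indecomposable cohomology of a mod $p$ finite $A_p$-space with an $AC_n$-structure, where $n>(p-1)/2$. We derive their theorem from a single extension of the module of indecomposables by its $p$-th symmetric power. The extension is built directly from Stasheff's projective spaces.

## 1 Introduction

Throughout, $p$ is an odd prime and cohomology has coefficients in $\mathbb Z/p$. Our $H$-spaces are CW complexes with a strict unit, and *mod $p$ finite* means that the cohomology is finite dimensional.

An $AC_n$-form [6] is a system of higher commuting homotopies for an $A_n$-form. On an $A_p$-space it is understood to be compatible with the given $A_p$-form. The main result of Hemmi and Kawamoto [7] is the following odd primary counterpart of a theorem of Thomas [12].

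**Theorem A** (Hemmi–Kawamoto). *Suppose that a connected mod $p$ finite $A_p$-space $X$ carries an $AC_n$-form with $n>(p-1)/2$. Write $Q_m=QH^{2m-1}(X)$, and let $a\ge0$ and $0<c<p$.*

(1) *For every $b>0$,*
$$Q_{p^a(pb+c)}=\mathscr P^{p^at}Q_{p^a(p(b-t)+c+t)}\qquad(1\le t\le\min\{b,p-c\}),$$
$$\mathscr P^{p^at}Q_{p^a(pb+c)}=0\qquad(c\le t<p).$$

(2) *The map $\mathscr P^{p^at}\colon Q_{p^ac}\to Q_{p^a(tp+c-t)}$ is bijective for $1\le t<c$.*

Part (1) had been obtained for $p=3$ by Hemmi [4], and under stronger hypotheses by Lin (see [7, Section 1]).

The only general proof known to us is that of [7]. It passes to the universal cover and takes a truncated polynomial algebra from Hemmi's modified projective space [5]. Using details of that construction, Iwase's calculation [8] and an induction from [3], it shows that this algebra is a "$\mathscr D_n$-algebra". It then follows individual monomials in specially chosen generators.

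We use none of these results. We construct an exact sequence of modules over the reduced powers
$$0\to S^pQ\to M\to Q\to0$$
in which the top operation on a lift of $x$ gives $x^p$. Theorem A follows because a polynomial ring has no nonzero nilpotent elements. Besides standard algebraic topology, we quote three results, all of which [7] also uses: Browder's theorem [1], Stasheff's construction [11], and the translation of $AC_n$-forms into maps to projective spaces [6]. The further theorems of [7], on tori and on products of spheres, are not treated here.

Several ideas come from earlier work. Altering the $p$-th projective space when the generators do not extend to it is Hemmi's idea [5]. We carry it out using the homotopy inverse and cross effects in the sense of Eilenberg and Mac Lane [2]. Symmetrization and division by $k!$ come from [3]. The downward induction and the division of degrees by $p$ in Section 3 follow [7]. Kawamoto [9] studies a related problem for power maps, with the same bound on $n$.

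Section 2 constructs the extension (Theorem 2.3). Section 3 is purely algebraic and deduces Theorem A.

## 2 Projective spaces and $p$-th power extensions

Let $X$ be as in Theorem A. After discarding some of the commuting homotopies, we may take $n=(p+1)/2$, so that $2\le n\le p-1$. A *module* is a graded module over the algebra of reduced powers. If $L$ is a module, $L_m$ denotes its part of degree $2m$.

Since $X$ is connected, mod $p$ finite, homotopy associative and homotopy commutative, $H^*(X)$ is an exterior algebra on generators of odd degree by Browder [1, Theorem 8.6]. By the Samelson–Leray theorem [10], $H^*(X)=\Lambda(V)$, where $V\cong QH^*(X)$ is the module of primitives. Put $Q=\Sigma V\subset\tilde H^*(\Sigma X)$. This agrees with the notation $Q_m$ of Theorem A.

Let $C^k=\tilde H^*(\Sigma X)^{\otimes k}$, with the cobar differential $d\colon C^k\to C^{k+1}$. The *weight* of a monomial in $C^k$ is its total number of factors from $V$. It is at least $k$, and it is preserved by $d$ and by the reduced powers. The cobar cohomology of $\Lambda(V)$ is the polynomial algebra on $Q$. Thus $H^k(C)$ is the symmetric power $S^kQ$, which lies in weight $k$ and in even degrees. Let
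$$\pi\colon C^k\to S^kQ$$
be multiplication on $Q^{\otimes k}$ and zero in higher weights. It is a module map that annihilates $dC^{k-1}$.

We recall Stasheff's construction [11]. For $1\le k\le p$ it gives spaces $E_k\subset D_k$ and $P_k$, increasing with $k$, and compatible quasifibrations $\gamma_k\colon E_k\to P_{k-1}$ with fibre $X$. Here $D_0=P_0=*$, $E_1=X$ and $P_1=\Sigma X$. Everything is strictly natural for maps commuting with the $A_p$-forms, and the following properties hold.

**(S1)** $D_k$ is contractible, $D_{k-1}\subset E_k$, and $P_k=P_{k-1}\cup_{\gamma_k}D_k$.

**(S2)** For $k\ge2$ let $Y_k=K_{k+1}\times X^{k-1}$, where the associahedron $K_{k+1}$ is a $(k-1)$-disc. Let $\partial Y_k$ consist of the points that lie over $\partial K_{k+1}$ or have a coordinate equal to $*$. There is a relative homeomorphism $X\times(Y_k,\partial Y_k)\to(E_k,E_{k-1})$. It covers a relative homeomorphism $(Y_k,\partial Y_k)\to(P_{k-1},P_{k-2})$, carries $*\times Y_k$ onto $D_{k-1}$, and is the identity of $X$ over $K_{k+1}\times *$.

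**(S3)** Hence $E_k\simeq E_k/D_{k-1}=\Sigma^{k-1}X^{\wedge k}$, and $P_k/P_{k-1}=D_k/E_k\simeq\Sigma E_k\simeq(\Sigma X)^{\wedge k}$. Up to sign this is the usual identification, since only one facet of $K_{k+2}$ survives the collapse of $D_{k-1}$. So $H^*(P_k,P_{k-1})=C^k$, and the connecting map $C^{k-1}\to C^k$ is $\pm d$.

The relative cohomology of a map always means that of its mapping cylinder. By (S1),
$$\tilde H^*(P_k)=H^*(P_k,D_k)=H^*(P_{k-1},E_k).\tag{2.1}$$
This identification is $H^*(P_k)$-linear and commutes with restriction from $k$ to $k-1$.

The $AC_n$-form enters through the next statement. It is part of the result that an $AC_n$-form gives a quasi $C_n$-form, obtained by composing with the projection of $(\Sigma X)^k$ to the James construction.

**Theorem 2.1** ([6, Theorem A]). *For $1\le k\le n$ there is a map $\lambda_k\colon(\Sigma X)^k\to P_k$ whose composite with $P_k\to(\Sigma X)^{\wedge k}$ is homotopic to the projection $(\Sigma X)^k\to(\Sigma X)^{\wedge k}$ followed by the sum of all permutations of the factors.*

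**Definition 2.2.** Let $Q$ be any finite dimensional module concentrated in positive even degrees. A *$p$-th power extension* of $Q$ is an exact sequence of modules
$$0\to S^pQ\to M\to Q\to0$$
such that $\mathscr P^mu$ is a unit multiple of $x^p\in S^pQ$ whenever $u\in M_m$ maps to $x$.

**Theorem 2.3.** *The module $Q=\Sigma QH^*(X)$ has a $p$-th power extension.*

The classes of $Q$ need not extend to $P_p$, so we first change its attaching map. Choose a based homotopy inverse $\iota\colon X\to X$. It acts as $-1$ on $V$. On the suspension $T=\Sigma^{p-1}X^{\wedge p}$, form the self-map
$$f=\mathrm{id}-\Sigma^{p-1}\iota^{\wedge p}.$$
As $p-1$ is even, $f^*$ is zero in positive even degrees and multiplication by $2$ in odd degrees.

Let $W$ be the homotopy pullback of $T\xrightarrow{f}T\leftarrow E_p$, where the second map is the equivalence in (S3). Then $W\simeq T$, and $W\to E_p$ induces $f^*$. Let $R$ be the mapping cone of $W\to E_p\to P_{p-1}$, and put
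$$B=\tilde H^{\mathrm{even}}(R),\qquad F^k=\ker\bigl(B\to H^*(P_{k-1})\bigr)\quad(1\le k\le p),\qquad F^k=0\quad(k>p).$$
The construction is strictly natural for maps commuting with the $A_p$-forms and with $\iota$.

We need three lemmas about $B$.

**Lemma 2.4.** *We have $F^k\cdot B\subset F^{k+1}$, and there are natural isomorphisms of modules*
$$F^k/F^{k+1}\cong\begin{cases}S^kQ&(1\le k\le p-2),\\ (C^k/dC^{k-1})^{\mathrm{even}}&(k=p-1,\ p).\end{cases}$$

*Proof.* The first claim follows from (2.1) and from $\tilde H^*(R)=H^*(P_{p-1},W)$.

The spectral sequence of $P_0\subset\dots\subset P_{p-1}\subset R$ has columns $C^1,\dots,C^p$. Its first differential is $\pm d$, except that $C^{p-1}\to C^p$ is $\pm2d$ on odd classes and zero on even classes. So the even part of the second page is as stated, and its odd part lies entirely in column $p$. Every even class on $P_{p-1}$ vanishes on $W$ and therefore extends to $R$. Hence there are no further differentials. ∎

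Thus $\pi$ induces epimorphisms $\pi_k\colon F^k\to S^kQ$. Modulo $F^{k+1}$, the kernel of $\pi_k$ is the part of weight greater than $k$, which is zero for $k\le p-2$. Also
$$F^p=S^pQ\oplus U,$$
where $U=\ker\pi_p$ is the part of weight greater than $p$.

**Lemma 2.5.** *Let $y_1,\dots,y_k\in B$ be homogeneous, with $k\le p$, and put $x_i=\pi_1(y_i)$. Then $\pi_k(y_1\cdots y_k)$ is a unit multiple of $x_1\cdots x_k$.*

*Proof.* Write $P=P_{p-1}$. For a space $Z$ over $P$, put $h^*(Z)=H^*(Z,E_Z)$, where $E_Z\to Z$ is the homotopy pullback of $\gamma_p$. This is a cohomology theory on spaces over $P$, and a module over ordinary cohomology. By (2.1) and excision,
$$h^*(*)=C^1,\qquad h^*(P_{k-1})=\tilde H^*(P_k),\qquad h^*(D_{k-1},E_{k-1})=h^*(P_{k-1},P_{k-2})=C^k.$$

Let $\alpha\in C^{k-1}=H^*(D_{k-1},E_{k-1})$, and let $\tau\in h^*(D_{k-1})$ restrict to $x\in Q$ at the base point. Then
$$\pi(\alpha\tau)=\pm x\,\pi(\alpha).\tag{2.2}$$
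Indeed, (S2) trivializes the fibration over $Y_k$, and by (S3) this identifies $h^*(Y_k,\partial Y_k)=C^1\otimes C^{k-1}$ with $C^k$ up to sign. The pullback of $\tau$ to $Y_k$ is $x\otimes1+\sum a_i\otimes b_i$ with $b_i\in\tilde H^*(X^{k-1})$. Multiplication by $b_i$ raises weight, so $\pi$ annihilates each $a_i\otimes b_i\alpha$.

For $k<p$ the lemma follows by induction. Take for $\alpha$ a class representing $y_1\cdots y_{k-1}$ on $P_{k-1}$, and for $\tau$ the pullback of $y_k|_{P_k}\in h^*(P_{k-1})$.

For $k=p$, put $y=y_p|_P\in h^*(P_{p-2})$ and $D=D_{p-1}$. Consider the composite
$$\mu\colon\ \tilde H^*(P)=H^*(P_{p-2},E_{p-1})\xrightarrow{\ \cdot y\ }h^*(P_{p-2},E_{p-1})=h^*(P,D)\to H^*(P,E_p)\to H^*(P,W)=\tilde H^*(R).$$
It is $H^*(P)$-linear, and $\mu(z)|_P=zy$. Hence $y_2\cdots y_p-\mu(y_2\cdots y_{p-1}|_P)$ lies in $F^p$ and is annihilated by $y_1$. It follows that
$$y_1\cdots y_p=\mu(z),\qquad\text{where } z=y_1\cdots y_{p-1}|_P.$$

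Represent $z$ by $\alpha\in H^*(D,E_{p-1})$, which is the coboundary of a class $v\in\tilde H^*(E_{p-1})$. Up to sign, $z$ is then the Mayer–Vietoris coboundary of $v$ for $P=P_{p-2}\cup D$. So $\mu(z)$ is, up to sign, the image of the Mayer–Vietoris coboundary of $v\cdot y|_{E_{p-1}}$.

Let $\tau\in h^*(D)$ restrict to $x_p$. The fibration is trivial over $E_{p-1}\subset D$, and there $y-\tau$ lies in $C^1\otimes\tilde H^*(E_{p-1})$. Since $p\ge3$, the space $E_{p-1}$ is equivalent to a suspension, so its cup products vanish and $vy=v\tau$. Thus $\mu(z)$ is the image of $\pm\alpha\tau\in C^p$. The map $W\to E_p$ contributes a factor $2$, and (2.2) gives $\pi_p(\mu(z))=\pm2x_p\pi(\alpha)$. ∎

The next lemma removes the unwanted classes of high weight.

**Lemma 2.6.** *There is a submodule $J\subset F^{p-1}$ with $J+F^p=\ker\pi_{p-1}$ and $J\cap F^p=U$.*

*Proof.* For $w>p$, apply the construction of $B$ to $X^w$, with the coordinatewise $A_p$-form and inverse. By naturality we may use the diagonal $\Delta\colon X\to X^w$, the permutations $\sigma\in\mathfrak S_w$, and the commuting idempotents $e_i$ that replace the $i$-th coordinate by $*$. The modules $C^k(X^w)$ are graded by the weights in the $w$ separate factors, and $e_i^*$ projects onto the part whose $i$-th weight is zero.

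Let $L(w)$ be the part of $F^{p-1}(X^w)/F^p(X^w)$ in which all $w$ weights equal $1$. We claim that $\Delta^*$ identifies the coinvariants $L(w)_{\mathfrak S_w}$ with the weight $w$ part of $F^{p-1}/F^p$. The corresponding statement for each $C^k$ holds because $\Lambda^j(V)=(V^{\otimes j})_{\mathfrak S_j}$, with the graded permutation action. It passes to the cokernel of $d$ because taking coinvariants is right exact.

Let $G(w)$ consist of the classes in $F^{p-1}(X^w)$ that map into $L(w)$ and are annihilated by every $e_i^*$. This is an $\mathfrak S_w$-stable submodule. It maps onto $L(w)$, as we see by applying $\prod_i(1-e_i^*)$ to an arbitrary lift. An element of its kernel lies in $F^p(X^w)$ and has positive weight in every factor, so $\Delta^*$ sends it into $U$. Put
$$J=U+\sum_{w>p}\Delta^*G(w).$$
Since $F^{p-1}/F^p$ has only even weights, $J+F^p=\ker\pi_{p-1}$.

Suppose that $\sum_w\Delta^*g_w\in F^p$, with $g_w\in G(w)$. Separating weights in $F^{p-1}/F^p$ shows that the image of each $g_w$ is zero in $L(w)_{\mathfrak S_w}$. So we can subtract from $g_w$ elements $(\sigma^*-1)g'$, with $g'\in G(w)$, to make its image in $L(w)$ zero. This does not change $\Delta^*g_w$, which therefore lies in $U$. Hence $J\cap F^p=U$. ∎

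*Proof of Theorem 2.3.* By Lemmas 2.4 and 2.6, the maps $\pi_k$ identify the successive quotients of the induced filtration on $B/J$ with $S^1Q,\dots,S^pQ$.

For $1\le k\le n$, define a module map $\Psi_k\colon B\to S^kQ$ as follows: restrict to $P_k$, apply $\lambda_k^*$, take the Künneth component in $\tilde H^*(\Sigma X)^{\otimes k}$, and apply $\pi$. Theorem 2.1 shows that $\Psi_k=k!\,\pi_k$ on $F^k$. In particular $\Psi_k$ annihilates $F^{k+1}$ and $J$. Since $n<p$, we obtain an isomorphism of modules
$$(\Psi_1,\dots,\Psi_n)\colon B/(F^{n+1}+J)\xrightarrow{\ \cong\ }Q\oplus S^2Q\oplus\dots\oplus S^nQ.$$
The inverse image $N\subset B$ of the summand $Q$ therefore fits into an exact sequence
$$0\to F^{n+1}+J\to N\to Q\to0.$$

Choose a degree preserving linear section $s\colon Q\to N$. For $n<k<p$, define
$$s_k\colon S^kQ\to B,\qquad s_k(x_1\cdots x_k)=s(x_1)\cdots s(x_k).$$
Each $s_k$ is a module map. To see this, note that if such a $k$ exists, then $J\subset F^{n+1}$, so $\mathscr P^is(x)-s(\mathscr P^ix)\in F^{n+1}$. In the Cartan formula, every term containing such a difference lies in
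$$F^{n+k}\subset F^{2n+1}=0.$$
This is where $n>(p-1)/2$ is needed.

Thus $I=J+\sum_{n<k<p}s_k(S^kQ)$ is a submodule. By Lemmas 2.5 and 2.6,
$$F^{n+1}+J=I\oplus S^pQ.$$
So $M=N/I$ is an extension of $Q$ by $S^pQ$. If $u\in N_m$ maps to $x$, then $\mathscr P^mu=u^p$ in $H^*(R)$. By Lemma 2.5, this is a unit multiple of $x^p$ modulo $U\subset I$. ∎

## 3 Proof of Theorem A

In this section $Q$ is any finite dimensional module concentrated in positive even degrees. We write $\delta=\mathscr P^1$. The Adem relation $\delta\mathscr P^j=(j+1)\mathscr P^{j+1}$ gives $\delta^t=t!\,\mathscr P^t$ for $t<p$, and $\delta^p=0$.

**Proposition 3.1.** *If $Q$ has a $p$-th power extension, then it satisfies statements (1) and (2) of Theorem A.*

*Proof.* Let $M$ be the extension. We use induction on $a$, for all such $Q$ at once, and begin with $a=0$. The main step is the following implication:
$$x\in Q_m,\quad p\nmid m,\quad\mathscr P^{m-1}x\in\delta^{p-1}Q\quad\Longrightarrow\quad x\in\delta Q.\tag{3.1}$$
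Lift $x$ to $u\in M_m$. Then $\mathscr P^{m-1}u=\delta^{p-1}v+\xi$ for some $v\in M$ and $\xi\in S^pQ$. Applying $\delta$ gives $m\mathscr P^mu=\delta\xi$, so $x^p\in\delta S^pQ$. As $\delta$ is a derivation, the image of $x$ in the polynomial ring on $Q/\delta Q$ has zero $p$-th power. That image is therefore zero, which proves (3.1).

Next we show by downward induction on $m$ that
$$Q_m=\delta Q_{m-p+1}\qquad(m>p,\ p\nmid m).\tag{3.2}$$
This holds for large $m$, since $Q$ is finite dimensional. If $x\in Q_m$, then $\mathscr P^{m-1}x\in Q_l$ with $l=p(m-1)+1$. For $0\le i\le p-2$, the number $l-i(p-1)$ is congruent to $i+1$ modulo $p$, and it is at least $m+(p-1)(m-p+1)>m$. The inductive hypothesis, used $p-1$ times, gives $Q_l\subset\delta^{p-1}Q$. Now (3.1) proves (3.2).

Iterating (3.2) gives the first formula of (1), and with it the surjectivity in (2). If $x\in Q_c$ and $\mathscr P^tx=0$ with $t<c$, then $\mathscr P^{c-1}x=0$. By (3.1), $x\in\delta Q_{c-p+1}=0$. This proves (2).

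The second formula of (1) and the inductive step both follow from one observation.

$(*)$ *Let $L\to Q$ be a module map such that $L_m\to Q_m$ is bijective for $p\nmid m$, where $L$ is concentrated in even degrees and $\mathscr P^mL_m=0$ for $0<m<p$. Then $\delta^cL_{pb+c}=0$ for $b\ge0$ and $0<c<p$, and $L'=\bigoplus_{p\nmid m}L_m$ is a submodule.*

To prove this, put $r=\min\{b,p-c\}$. By (3.2), $L_{pb+c}=\delta^rL_{pb+c-r(p-1)}$. If $r=p-c$, then $\delta^{c+r}=\delta^p=0$. Otherwise $r=b$ and $b+c<p$, and $\delta^{c+r}$ is a multiple of $\mathscr P^{b+c}$, which vanishes on $L_{b+c}$. This proves the first claim.

An operation $\mathscr P^j$ can take $L_{pb+c}$ out of $L'$ only if $j\equiv c\pmod p$. In that case $c!\,\mathscr P^j=\delta^c\mathscr P^{j-c}$, and $\mathscr P^{j-c}$ preserves the index modulo $p$. So $\mathscr P^jL_{pb+c}=0$, and $(*)$ is proved.

Definition 2.2 implies that $\mathscr P^mQ_m=0$. Taking $L=Q$ in $(*)$ gives the second formula of (1), and completes the case $a=0$.

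For the inductive step, put $\bar Q=Q/Q'$, and let $L$ be the quotient of $M$ by the kernel of $S^pQ\to S^p\bar Q$. The module $S^p\bar Q$ lies in degrees divisible by $2p$, and $x^p$ vanishes in it for $x\in Q'$. Hence $(*)$ applies to $L$, and we obtain an exact sequence
$$0\to S^p\bar Q\to L/L'\to\bar Q\to0$$
of modules concentrated in degrees divisible by $2p$.

Divide all degrees by $p$, and let $\mathscr P^i$ act as $\mathscr P^{pi}$ did before. The operations $\mathscr P^j$ with $p\nmid j$ were zero for degree reasons. Therefore the Cartan formula is retained, and by Lucas' theorem the Adem relation for $\mathscr P^{pi}\mathscr P^{pj}$ becomes the one for $\mathscr P^i\mathscr P^j$. The result is a $p$-th power extension of the regraded module $\bar Q$. Statements (1) and (2) for this module and $a-1$ are exactly the statements for $Q$ and $a$. ∎

*Proof of Theorem A.* By Theorem 2.3, the module $Q=\Sigma QH^*(X)$ has a $p$-th power extension. Proposition 3.1 gives the result. ∎
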